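\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sU}{\mathcal U}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

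\begin{document}
\title{Recognizing flag bundles by constructing their torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be flat and projective over a scheme $\Sigma$. A theorem of
Grojnowski and Shepherd-Barron says that a set of $\PP^1$-fibrations
makes $X$ into an \'etale $G/B$-bundle over a flat projective
$\Sigma$-scheme, for an adjoint Chevalley group $G$ that can be read off
from intersection numbers. We give a simpler proof, in the same
generality, by constructing the $G$-torsor directly. First, the frames
of the fibrations form a torsor on $X$ under a quotient of $B$. Second,
this lifts to a $B$-torsor $E$, because the negatives of the non-simple
positive roots have no cohomology on $X$. Third, the action of $B$ on
$E$ extends to a free action of $G$. The flag bundle is then
$E/B\to E/G$.
\end{abstract}

\section{Introduction}

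Let $\Sigma$ be a connected scheme and let $X$ be a non-empty flat
projective $\Sigma$-scheme. A \emph{$\PP^1$-fibration} is a smooth proper
morphism whose geometric fibres are isomorphic to $\PP^1$ or,
equivalently, an \'etale $\PP^1$-bundle.

Following \cite{GS}, we call $X$ \emph{multiply fibred} when it is
equipped with $\PP^1$-fibrations $\pi_i:X\to Y_i$ over $\Sigma$, indexed
by a non-empty set $I$. Write $\alpha_i$ for the relative tangent bundle
of $\pi_i$ and $\alpha_i^\vee$ for a geometric fibre of $\pi_i$, and put
$C_{ij}=(\alpha_i.\alpha_j^\vee)$. It is understood, here as in
\cite{GS}, that the fibrations are distinct (no two share a geometric
fibre) and that $C_{ij}$ does not depend on the fibre chosen. For
connected $X$ the second condition is automatic and the first, by the
rigidity lemma, says only that no fibration is listed twice. We shall
give a new proof of the main theorem of Grojnowski and Shepherd-Barron
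\cite[Theorem 1.1]{GS}.

\begin{theorem}\label{main}
Let $X$ be multiply fibred. Then $C=(C_{ij})$ is a Cartan matrix of
finite type. Let $G$ be the adjoint Chevalley group over $\Z$ with this
Cartan matrix and $\sF=G/B$ its flag scheme. Then there is a flat
projective $\Sigma$-scheme $H$ and a $\Sigma$-morphism $X\to H$ that is
an \'etale $\sF$-bundle.
\end{theorem}

The case of a complex Fano manifold whose elementary contractions are
the $\pi_i$ was proved by Occhetta, Sol\'a Conde, Watanabe and
Wi\'sniewski \cite{OSWW}; see also \cite[Appendix A]{OSW}, where the Fano
hypothesis is removed. They compare the Bott--Samelson varieties of $X$
with those of $\sF$, one $\PP^1$-bundle at a time. The difficulty is that
these towers can have moduli, and $F_4$ and $G_2$ are treated by other
means. Occhetta and Sol\'a Conde \cite{OS} later carried out the
comparison in these two cases, by studying particular reduced words. In
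\cite{GS} it is made uniformly and over any base, by means of filtered
complexes and the automorphism group schemes of the towers. To pass from
the towers to $X$ that paper then uses the normality of Schubert
varieties, the action of the Weyl group on $\ell$-adic cohomology and a
calculation of degrees.

We make no such comparison and need none of these tools. If the theorem
is true then $X$ should be $E/B$ for a $G$-torsor $E\to H$, and it turns
out that $E$ is easy to construct before $H$ is known. Let $U_2\subset B$
be the product of the root subgroups of height at least $2$. The frames
of the $\pi_i$ form a $B/U_2$-torsor on $X$. The obstructions to lifting
it to a $B$-torsor $E$ lie in the groups $H^2(X,-\beta)$, for $\beta$
positive and not simple, and a short induction shows that these vanish
over any base. Each minimal parabolic subgroup acts on $E$ because
$H^1(\PP^1,\sO)=0$, and these actions combine to an action of $G$ because
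$X$ is projective. Finally, $G$ acts freely because $B$ does.

Section \ref{cartan} shows that $C$ is a Cartan matrix, Section
\ref{torsors} constructs $E$, Section \ref{action} constructs the action
of $G$ and Section \ref{quotient} forms the quotient. No result of
\cite{GS}, \cite{OS}, \cite{OSW} or \cite{OSWW} is assumed, but several
ideas are borrowed. The use of Euler characteristics to prove the
finiteness of the root system is from \cite{OSWW}, in the form given in
\cite{GS}. Lemma \ref{string} is a variant of the device in Demazure's
proof of Bott's theorem \cite{De} and of the descent rules of \cite{OSWW}
and \cite{OS}. The observation about root strings in Lemma \ref{key}
occurs in the key lemma of \cite{GS}, where it is applied to the towers,
and the action of $B$ on the Schubert curves is used in \cite[\S6]{GS} to
describe pinnings. Theorem \ref{Gacts} is a geometric analogue of the
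theorem of Cline, Parshall and Scott \cite{CPS} that a $B$-module extends
to $G$ if it extends to every minimal parabolic subgroup. As in
\cite{GS}, the quotient is found inside a Hilbert scheme.

\section{Fibrations and Cartan matrices}\label{cartan}

We write line bundles additively and call a sheaf \emph{acyclic} if all
its cohomology groups, including $H^0$, are zero. Recall that a line
bundle of degree zero on the fibres of a $\PP^1$-fibration is pulled back
from the base, and that one of degree $-1$ has no direct images and so is
acyclic.

\begin{lemma}\label{string}
Let $X\to Y$ be any $\PP^1$-fibration of schemes, $\alpha$ its relative
tangent bundle and $L$ a line bundle of degree $-n<0$ on its fibres.
\begin{enumerate}
\item If $L+t\alpha$ is acyclic for $0<t<n$ then $L$ is acyclic.
\item If $X$ is projective over a field then
$\chi(L)=-\chi(L+(n-1)\alpha)$.
\end{enumerate}
\end{lemma}

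\begin{proof}
Let $p,q:X\times_YX\to X$ be the projections. The diagonal $\Delta$ is a
Cartier divisor with normal bundle $\alpha$. Put $L_t=q^*L+t\Delta$, so
that
\[
L_0\subset L_1\subset\dots\subset L_{n-1},\qquad
L_t/L_{t-1}\cong\Delta_*(L+t\alpha).
\]
The sheaf $L_0$ has the same cohomology as $L$, since $Rq_*\sO=\sO$. The
sheaf $L_{n-1}$ is acyclic, since it has degree $-1$ on the fibres of
$p$. This proves (1), and in case (2) it gives
$\sum_{t=0}^{n-1}\chi(L+t\alpha)=0$. If $n\le2$ we are done. Otherwise
subtract the same identity for $L+\alpha$, which has degree $-(n-2)$.
\end{proof}

A connected component of a geometric fibre of $X\to\Sigma$ is multiply
fibred, with the same matrix $C$. So in the rest of this section we can
take $X$ to be connected and projective, of dimension $d$, over an
algebraically closed field.

Let $N^1$ be the group of line bundles modulo numerical equivalence and
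$N_1$ its dual. These are lattices of finite rank. The function
$\vol(D)=(D^d)$ is a homogeneous polynomial of degree $d$ on $N^1_\R$
that is positive on the ample cone, and $\vol(D)/d!$ is the coefficient
of $t^d$ in the polynomial $\chi(tD+D')$ for every $D'$ \cite{Kl}. The
fibres of $\pi_i$ define a single class $\alpha_i^\vee\in N_1$. Since
$C_{ii}=2$, there are mutually dual reflexions
\[
s_i(D)=D-(D.\alpha_i^\vee)\alpha_i,\qquad
s_i(\gamma)=\gamma-(\alpha_i.\gamma)\alpha_i^\vee
\]
of $N^1$ and $N_1$. Let $W$ be the group generated by the $s_i$ and put
$\Phi^\vee=\bigcup_iW\alpha_i^\vee\subset N_1$.

\begin{lemma}\label{finite}
$\Phi^\vee$ is finite, and each of its elements is either positive on the
whole ample cone or negative on the whole ample cone.
\end{lemma}

\begin{proof}
If $(D.\alpha_i^\vee)<0$ then $\chi(tD)=-\chi(ts_i(D)-\alpha_i)$ for all
integers $t>0$, by Lemma \ref{string}. So $\vol(D)=-\vol(s_iD)$. Both
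sides are polynomials, so this holds on all of $N^1_\R$. Hence $\vol$
vanishes on $(\alpha_i^\vee)^\perp$, and then on $\gamma^\perp$ for every
$\gamma\in\Phi^\vee$.

It follows that these hyperplanes miss the ample cone, which is convex,
and that there are at most $d$ of them. Each $\gamma\in\Phi^\vee$ takes
the value $2$ on $N^1$, so at most four of them define the same
hyperplane.
\end{proof}

\begin{theorem}\label{isCartan}
$I$ is finite and $C$ is a Cartan matrix of finite type. In particular,
$\det C\ne0$.
\end{theorem}

\begin{proof}
Let $D_i$ be the pull back of an ample class under the morphism
$X\to\Hilb_X$ given by $x\mapsto\pi_i^{-1}(\pi_i(x))$. Then $D_i$ lies in
the closure of the ample cone, $(D_i.\alpha_i^\vee)=0$ and
$(D_i.\alpha_j^\vee)>0$ for $j\ne i$. Suppose that $j\ne i$ and put
$\gamma=s_i(\alpha_j^\vee)=\alpha_j^\vee-C_{ij}\alpha_i^\vee$. Since
$(D_i.\gamma)>0$, Lemma \ref{finite} gives
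\[
0\le(D_j.\gamma)=-C_{ij}(D_j.\alpha_i^\vee),
\]
so that $C_{ij}\le0$.

On the real span of the finite set $\Phi^\vee$ the group $W$ acts through
a finite quotient, and so preserves a Euclidean inner product
$\langle\ ,\ \rangle$. Then
\[
C_{ij}=2\langle\alpha_i^\vee,\alpha_j^\vee\rangle/
\langle\alpha_i^\vee,\alpha_i^\vee\rangle .
\]
The vectors $\alpha_i^\vee$ have pairwise non-positive inner products and
lie in the open half-space defined by an ample class, so they are
linearly independent \cite[V.3.5]{Bou}. Therefore $I$ is finite and $C$
is the product of a positive diagonal matrix and a positive definite
symmetric one. An integer matrix of this kind with $C_{ii}=2$ and
$C_{ij}\le0$ for $i\ne j$ is a Cartan matrix of finite type.
\end{proof}

\section{Torsors under a Borel subgroup}\label{torsors}

\subsection{Preliminaries}\label{prelim}

We return to the general base $\Sigma$. Products with no subscript are
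over $\Z$. Torsors are taken in the \'etale topology, and groups act on
them on the right unless we say otherwise.

Fix a split adjoint group $G$ over $\Z$ with Cartan matrix $C$. We use its
existence and basic structure, for which see \cite[II.1, II.5,
II.13]{Ja}, but not its uniqueness. Let $T$ be a split maximal torus.
Since $G$ is adjoint, the simple roots are a basis of the character group
$Q$ of $T$. We denote them too by $\alpha_i$, so that each $\lambda\in Q$
also names a line bundle on $X$. Its degree $(\lambda.\alpha_i^\vee)$ on
the fibres of $\pi_i$ is the value of $\lambda$ on the $i$th simple
coroot. Let $\Phi_{++}$ be the set of positive roots that are not simple.

Let $B\supset T$ be the Borel subgroup that contains the root subgroups
$U_{-\beta}$ for $\beta>0$, and let $P_i\supset B$ be the minimal
parabolic subgroups. Then $P_i/B$ is a copy of $\PP^1_\Z$ with a base
point $o$, and $B$ acts on the tangent line at $o$ by the character
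$\alpha_i$. The line bundle attached to the $B$-torsor $P_i\to P_i/B$ and
a character $\lambda$ has degree $(\lambda.\alpha_i^\vee)$.

Let $U_r$ be the product of the $U_{-\beta}$ for which $\beta$ has height
at least $r$, where $r\ge1$. This is a normal subgroup of $B$. The
quotient $U_r/U_{r+1}$ is the direct product of the $U_{-\beta}$ with
$\beta$ of height $r$, and $B$ acts on it through $T$.

Put $B_i=\Aut(P_i/B,o)\cong\GG_m\ltimes\GG_a$. The natural homomorphism
$B\to B_i$ maps $T$ to $\GG_m$ by $\alpha_i$, maps $U_{-\alpha_i}$
isomorphically to $\GG_a$ and kills the other root subgroups of $B$. As
the $\alpha_i$ are a basis of $Q$, it follows that
\[
B/U_2\cong\prod_{i\in I}B_i .
\]
Now consider the scheme of frames
\[
E_i=\Isom_{Y_i}\bigl((P_i/B)\times Y_i,\,X\bigr)
\]
of $\pi_i$. Evaluation at $o$ makes $E_i$ into a $B_i$-torsor over $X$,
and the line bundle attached to it by the character $\alpha_i$ is the
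relative tangent bundle of $\pi_i$. The fibre product $\overline E$ of
the $E_i$ over $X$ is therefore a $B/U_2$-torsor, and the line bundle
attached to $\overline E$ by any $\lambda\in Q$ is the one that we have
called $\lambda$.

\subsection{The vanishing lemma}

\begin{lemma}\label{key}
If $\beta\in\Phi_{++}$ then the line bundle $-\beta$ on $X$ is acyclic.
\end{lemma}

\begin{proof}
We use induction on the height of $\beta$. Choose $i$ with
$n=(\beta.\alpha_i^\vee)>0$. Since $\beta\ne\alpha_i$, its reflexion
$\beta-n\alpha_i$ is a positive root. Root strings are unbroken, so
$\beta-t\alpha_i$ is a root for $0<t<n$. Its height lies strictly between
those of $\beta-n\alpha_i$ and $\beta$. So it belongs to $\Phi_{++}$ and,
by induction, $-\beta+t\alpha_i$ is acyclic. Now apply Lemma
\ref{string}(1) to $\pi_i$ and $L=-\beta$. (When $n=1$, as it is for
$\beta$ of height $2$, the hypothesis of that lemma is vacuous.)
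\end{proof}

\begin{proposition}\label{lift}
There is a $B$-torsor $E\to X$ with $E/U_2\cong\overline E$.
\end{proposition}

\begin{proof}
Recall that if $1\to K\to B'\to B''\to1$ is an exact sequence of sheaves
of groups with $K$ commutative, then the obstruction to lifting a
$B''$-torsor $F$ to a $B'$-torsor lies in $H^2(X,F\times^{B''}K)$, where
$B''$ acts on $K$ by conjugation \cite[Chapter IV]{Gi}. Suppose that
$r\ge2$ and that $\overline E$ has been lifted to a $B/U_r$-torsor $F$.
The twist of $U_r/U_{r+1}$ by $F$ is the direct sum of the line bundles
$-\beta$, for $\beta$ of height $r$. The \'etale and Zariski cohomology
of a line bundle agree, so this sheaf has no $H^2$, by Lemma \ref{key}.
Hence $F$ lifts to $B/U_{r+1}$. For large $r$ the group $U_r$ is trivial.
\end{proof}

We fix such a torsor $E$. Note that $E\to X$ is affine, that it is
Zariski locally trivial (because $B$ is an iterated extension of copies
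of $\GG_m$ and $\GG_a$) and that every line bundle $\lambda\in Q$ becomes
trivial on $E$.

\subsection{Minimal parabolic subgroups}

\begin{proposition}\label{parabolic}
For each $i$ the action of $B$ on $E$ extends to an action of $P_i$ that
makes $E\to Y_i$ into a $P_i$-torsor.
\end{proposition}

\begin{proof}
Put $P=P_i$. For $Y\to Y_i$ \'etale, define a \emph{chart} over $Y$ to be
a $B$-equivariant $Y$-isomorphism $E_Y\to P\times Y$. Two charts over $Y$
differ by a $B$-equivariant morphism $u:P\times Y\to P$. Then
$u(g,y)g^{-1}$ is $B$-invariant, so it defines a morphism from
$(P/B)\times Y=\PP^1_Y$ to the affine scheme $P$, and so depends only on
$y$. That is, two charts differ by a left translation. The actions of $P$
by right translation in the various charts therefore agree, and it is
enough to show that charts exist locally on $Y_i$.

Take $Y$ to be affine with $X_Y=(P/B)\times Y$. Over $X_Y$ we have two
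$B$-torsors, $E_Y$ and $P\times Y$. Let $V$ be the unipotent radical of
$P$, the product of the $U_{-\beta}$ with $0<\beta\ne\alpha_i$. The
homomorphism $B\to B_i$ and the characters $\alpha_j$, for $j\ne i$, give
an isomorphism
\[
B/V\cong B_i\times\prod_{j\ne i}\GG_m .
\]
Our two torsors induce the same $B_i$-torsor, namely
$(E_i)_Y=\Aut(P/B)\times Y$. The line bundles attached to them by
$\alpha_j$ both have degree $C_{ji}$ on the fibres of $\PP^1_Y\to Y$, and
so are isomorphic once $Y$ is replaced by the members of an affine open
cover. Then the two torsors are isomorphic modulo $V$, so that there is a
$B$-equivariant morphism $E_Y\to P/V$ over $P/B$.

The local $B$-equivariant lifts of this morphism to $P$ form a torsor
over $\PP^1_Y$ under $V$, which acts by left translation. Since $V$ is an
iterated extension of copies of $\GG_a$ and $H^1(\PP^1_Y,\sO)=0$, this
torsor has a section. A section gives a morphism $E_Y\to P\times Y$ of
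$B$-torsors over $X_Y$, and this is a chart.
\end{proof}

\section{The action of the Chevalley group}\label{action}

For a word $\bw=(i_1,\dots,i_n)$ in $I$ put
$P_\bw=P_{i_1}\times^B\dots\times^BP_{i_n}$. The actions of the $P_i$ on
$E$ agree on $B$, so there are morphisms
\begin{align*}
\mu_\bw&:P_\bw\to G, & [g_1,\dots,g_n]&\mapsto g_1\cdots g_n,\\
a_\bw&:E\times P_\bw\to E, &
(e,[g_1,\dots,g_n])&\mapsto(\cdots(eg_1)\cdots)g_n .
\end{align*}
The scheme $P_\bw$ is smooth over $\Z$ with geometrically integral
fibres. The morphism $\mu_\bw$ is projective, since it is the pull back
to $G$ of the Bott--Samelson morphism $P_\bw/B\to G/B$.

Call $\bw$ \emph{long} if some subword of it is a reduced expression for
the longest element $w_0$ of the Weyl group of $G$. A long word contains
every $i\in I$. Over any field, if $\bw$ is a reduced expression for
$w_0$ then $\mu_\bw$ is an isomorphism over the dense open set $Bw_0B$,
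by the Bruhat decomposition. Setting the remaining coordinates equal to
$1$, we see that $\mu_\bw$ has a rational section whenever $\bw$ is long.

\begin{lemma}\label{stein}
If $\bw$ is long and $S$ is any scheme then
$1\times\mu_\bw:S\times P_\bw\to S\times G$ is surjective, with
geometrically connected fibres, and $(1\times\mu_\bw)_*\sO=\sO$. In
particular it is an epimorphism of schemes.
\end{lemma}

\begin{proof}
Suppose first that $S$ is the spectrum of a field or of $\Z$. Then the
source is integral, the target is normal and there is a rational section.
So the finite part of the Stein factorization is birational, and hence an
isomorphism. This proves the lemma for these $S$, and the assertions
about fibres for all $S$.

Let $\Spec\Lambda$ be open in $G$ and let $K^\bullet$ be the \v Cech
complex of $\sO$ for a finite affine cover of its inverse image in
$P_\bw$. We have just shown that the sequence of torsion-free groups
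$0\to\Lambda\to K^0\to K^1$ is exact, and remains so modulo every prime.
Hence $K^0/\Lambda$ and the cokernel of $K^0\to K^1$ are torsion-free,
and the sequence remains exact after tensoring with any ring.
\end{proof}

\begin{lemma}\label{factor}
If $\bw$ is long then $a_\bw$ factors uniquely through
$1\times\mu_\bw:E\times P_\bw\to E\times G$.
\end{lemma}

\begin{proof}
The morphism $1\times\mu_\bw$ is closed and surjective and the direct
image of $\sO$ is $\sO$. So it is enough to show that $a_\bw$ is constant,
as a map of sets, on its fibres \cite[II.8.11.1]{EGA}. Let $k$ be an
algebraically closed field, $e\in E(k)$ and $g\in G(k)$, and let $F$ be
the reduced fibre of $\mu_\bw$ over $g$. This is connected and projective
over $k$.

For $0\le t\le n$ define $f_t:P_\bw\otimes k\to X_k$ by sending
$[g_1,\dots,g_n]$ to the image of $eg_1\cdots g_t$. Then $f_0$ is
constant, all the $f_t$ map to the same connected component $X_0$ of the
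geometric fibre $X_k$, and
\[
\pi_{i_t}\circ f_t=\pi_{i_t}\circ f_{t-1}.
\]
Let $A$ be an ample line bundle on $X_0$. Since $\det C\ne0$, after
replacing $A$ by a multiple we can write $A=\lambda+M$, where
$\lambda\in Q$ and $(M.\alpha_i^\vee)=0$ for all $i$. Then $M$ is a pull
back under each $\pi_i$, so that
\[
f_n^*M\cong f_{n-1}^*M\cong\dots\cong f_0^*M\cong\sO .
\]
Also $f_n^*\lambda$ is trivial, since $f_n$ factors through $E$. So
$f_n^*A$ is trivial and $f_n(F)$ is a point. Therefore $a_\bw$ maps
$\{e\}\times F$ into a fibre of $E\to X$. This fibre is affine, so the
image is a point.
\end{proof}

\begin{theorem}\label{Gacts}
The actions of the $P_i$ on $E$ extend to an action of $G$ over $\Sigma$.
This action is free, in the sense that the morphism
$E\times G\to E\times_\Sigma E$ given by $(e,g)\mapsto(e,eg)$ is a
monomorphism.
\end{theorem}

\begin{proof}
Choose a long word $\bw$ and let $a,a':E\times G\to E$ be the
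$\Sigma$-morphisms that Lemma \ref{factor} provides for $\bw$ and for the
concatenation $\bw\bw$. Since every $i$ occurs in $\bw$, the restriction
of $a$ to $E\times P_i$ is the given action. In particular $a(e,1)=e$.
The identity
\[
a(a(e,g),h)=a'(e,gh)
\]
holds after composition with
$E\times P_\bw\times P_\bw\to E\times G\times G$. This is an epimorphism,
by two applications of Lemma \ref{stein}, so the identity itself holds.
Taking $h=1$ gives $a'=a$. Hence $a$ is an action.

Let $K\subset G_k$ be the stabilizer group scheme of a geometric point
$e\in E(k)$. For $g\in G(k)$ the stabilizer of $eg$ is $g^{-1}Kg$, and
$B$ acts freely on $E$. So the scheme-theoretic intersection of $K$ with
every Borel subgroup $gB_kg^{-1}$ is trivial. But, in any characteristic,
every element of $G(k)$ lies in a Borel subgroup and every element of
$\Lie(G_k)$ lies in the Lie algebra of one \cite[11.10,
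14.25]{Bor}.\footnote{The second statement says that the corresponding
vector field on $\sF_k$ has a zero. This holds because the top Chern
number of $\sF_k$ is the order of the Weyl group, a non-zero integer.}
Therefore $K(k)=1$ and $\Lie(K)=0$, so that $K=1$.

The universal stabilizer is then a group scheme of finite type over $E$
whose geometric fibres are trivial. So it is unramified and its unit
section is a surjective open immersion. That is, it is trivial, and the
action is free.
\end{proof}

\section{The quotient}\label{quotient}

Let $B\times B$ act on $E\times G$ by $(e,g)(b,b')=(eb,b^{-1}gb')$. The
monomorphism $E\times G\to E\times_\Sigma E$ is equivariant, and so is the
pull back of a monomorphism
\[
R=E\times^B\sF\longrightarrow X\times_\Sigma X .
\]
The first projection $R\to X$ is a Zariski $\sF$-bundle, so is smooth and
proper. Hence $R\to X\times_\Sigma X$ is a proper monomorphism, and so a
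closed embedding \cite[IV.18.12.6]{EGA}. It is an equivalence relation,
since two points of $X$ (with values in any $\Sigma$-scheme) are related
exactly when, \'etale locally, their lifts to $E$ lie in one $G$-orbit.

The next result is a case of Grothendieck's theorem on flat projective
equivalence relations. We include the proof, following
\cite[Theorem 2.9]{AK}.

\begin{lemma}\label{hilb}
There is a projective $\Sigma$-scheme $H$ and a faithfully flat
$\Sigma$-morphism $X\to H$ of finite presentation such that
$X\times_HX=R$.
\end{lemma}

\begin{proof}
Let $\Hilb$ be the Hilbert scheme of non-empty closed subschemes of
$X/\Sigma$ and $\sU\subset\Hilb\times_\Sigma X$ the universal family.
(For non-noetherian $\Sigma$ see Remark \ref{base}.) The family $R\to X$
defines a morphism $X\to\Hilb$, which sends a point $x$ to its
equivalence class $[x]$.

The morphism $x\mapsto([x],x)$ is a section of the separated morphism
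$\sU\to X$. So it identifies $X$ with the closed subscheme of $\sU$ whose
points are the pairs $(Z,x)$ with $Z=[x]$. If $x$ and $x'$ are both
points of $Z$, then $Z=[x]$ if and only if $Z=[x']$, because $R$ is an
equivalence relation. In other words, the two inverse images of $X$ in
$\sU\times_{\Hilb}\sU$ coincide. Now $\sU\to\Hilb$ is faithfully flat and
of finite presentation, so by descent $X=\sU\times_{\Hilb}H$ for a closed
subscheme $H$ of $\Hilb$.

Thus $X\to H$ is faithfully flat and of finite presentation, and
$X\times_HX=R$ since $[x]=[x']$ if and only if $x$ and $x'$ are related.
Over any quasi-compact open subset of $\Sigma$ the classes $[x]$ have
only finitely many Hilbert polynomials, so $H$ is projective.
\end{proof}

\begin{remark}\label{base}
The Hilbert scheme requires no hypothesis on $\Sigma$. Say
$X\subset\PP(\sE)$, where $\sE$ is quasi-coherent of finite type, and
consider flat, finitely presented families with Hilbert polynomial
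$\phi$. Locally on $\Sigma$ we have $X\subset\PP^N_\Sigma$, and
$\Hilb^\phi$ is the closed subscheme of
$\Hilb^\phi_{\PP^N_\Z}\times\Sigma$ over which the equations of $X$ of
large degree vanish on the universal family. By \cite{Go} the regularity
of a subscheme of $\PP^N$ is bounded in terms of $\phi$ alone. So the
usual embeddings can be taken in a degree $r$ that is independent of $N$,
and they glue to a closed embedding of $\Hilb^\phi$ in
$\PP(\bigwedge^{\phi(r)}\Sym^r\sE)$. Finally, a disjoint union of
projective $\Sigma$-schemes that is a finite union locally on $\Sigma$ is
again projective.
\end{remark}

Together with Theorem \ref{isCartan}, the following result proves Theorem
\ref{main}. It also identifies the given fibrations.

\begin{theorem}\label{final}
$H$ is flat and projective over $\Sigma$ and $E\to H$ is a $G$-torsor.
\'Etale locally on $H$ there is an $H$-isomorphism $X\cong\sF\times H$
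under which each $\pi_i$ becomes the projection to $(G/P_i)\times H$.
\end{theorem}

\begin{proof}
$H$ is flat over $\Sigma$ because $X$ is and $X\to H$ is faithfully flat.
The morphism $E\to H$ is faithfully flat and of finite presentation, and
$E\times_HE$ is the inverse image of $R$ in $E\times_\Sigma E$, which is
$E\times G$. Since $G$ is smooth it follows that $E\to H$ is smooth. So
it has sections \'etale locally and is a $G$-torsor. A local section
gives a $G$-equivariant isomorphism $E\cong G\times H$, and it remains
only to recall that $X=E/B$ and, by Proposition \ref{parabolic},
$Y_i=E/P_i$.
\end{proof}

We also recover the criterion of \cite{GS} for $X$ to be a form of $\sF$.

\begin{corollary}
Suppose that the $\alpha_i$ span $\NS(X/\Sigma)_\Q$ and that the direct
image of $\sO_X$ is $\sO_\Sigma$. Then $H=\Sigma$.
\end{corollary}

\begin{proof}
The pull back to $X$ of a relatively ample line bundle on $H$ has degree
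zero on every $\alpha_j^\vee$, and its class is a rational combination of
the $\alpha_i$. Since $\det C\ne0$ this class is zero, so $H$ is finite
over $\Sigma$. By Theorem \ref{final} the sheaves $\sO_H$ and $\sO_X$
have the same direct image on $\Sigma$, so $H=\Sigma$.
\end{proof}

\end{document}
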